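\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tas}{\texttt{TS}}
\newcommand{\whp}{\emph{whp}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Probe}{\textsc{Probe}}
\newcommand{\Merge}{\textsc{Merge}}

\title{Deterministic Algorithms in the Binary-Forking Model\\
and the Price of Avoiding Races}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blelloch, Fineman, Gu and Sun gave algorithms with optimal work and $O(\log n)$
span for list contraction, tree contraction and sorting in the binary-forking
model. These algorithms use both randomness and an atomic test-and-set, and the
authors asked whether either can be removed. For list and tree contraction we
remove either one at no asymptotic cost. For all three problems we remove both,
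keeping $O(\log n)$ span and losing a factor of $O(\log n)$ in work.

The algorithms without test-and-set let reads race with writes. We prove that
deterministic sorting cannot avoid this. For $\log n\le D\le n$, the optimal
span of a deterministic race-free fork-join comparison sort with $O(nD)$ work is
$\Theta(\log n\cdot\log(2+\log n/\log D))$. In particular, the
$O(\log n\log\log n)$ span of Cole and Ramachandran's sort is optimal among such
algorithms with $O(n\log n)$ work.
\end{abstract}

\section{Introduction}

In the binary-forking model, asynchronous threads share a memory, and a thread
can create one new thread at a time. Besides reading and writing, a thread can
perform an atomic test-and-set (\tas). An algorithm is charged for its
\emph{work}, the number of instructions it executes, and its \emph{span}, the
length of its longest chain of dependent instructions. Starting or synchronizing
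$n$ threads takes $\Theta(\log n)$ span, so an algorithm with optimal span can
afford only a constant number of global synchronizations.

The main theorem of Blelloch, Fineman, Gu and Sun~\cite{BFGS} gives optimal work
and $O(\log n)$ span for a range of basic problems. Their algorithms for list
contraction, tree contraction and sorting are randomized and use \tas. They left
two questions open. Can the same bounds be reached deterministically? Can they
be reached in the binary fork-join model, where joins are the only
synchronization primitive?

The second question has two readings. The model of~\cite{BFGS} allows a read to
run in parallel with a write to the same location, and threads can communicate
through such races. Many fork-join algorithms are instead designed to be
\emph{race-free}. We consider both readings, and for sorting they lead to
different answers.

\begin{theorem}[Main Theorem]\label{thm:main}\leavevmode
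\begin{enumerate}
\item In the binary-forking model, list contraction and tree contraction can be
done deterministically in $O(n)$ work, and sorting in $O(n\log n)$ work, each
with $O(\log n)$ span in the worst case.
\item In the binary fork-join model without \tas, the bounds of part 1 for list
and tree contraction hold with high probability. In that model all three
problems also have deterministic algorithms with $O(\log n)$ span, whose work
exceeds that of part 1 by a factor of $O(\log n)$.
\item For $\log n\le D\le n$, the optimal span of a deterministic race-free
comparison sort with $O(nD)$ work is
\[
\Theta\!\left(\log n\cdot\log\left(2+\frac{\log n}{\log D}\right)\right).
\]
Thus optimal work forces span $\Omega(\log n\log\log n)$, and span $O(\log n)$
forces work $n^{1+\Omega(1)}$.
\end{enumerate}
\end{theorem}

\begin{table}[t]\small
\centering
\begin{tabular}{lccccc}
\hline
 & & With \tas & Without \tas & Without \tas & Race-free\\
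Problem & & deterministic & randomized & deterministic & deterministic\\
\hline
\textbf{List Contraction} & Sec \ref{sec:list} & $O(n)$ & $O(n)^*$ & $O(n\log n)$ & open\\
\textbf{Sorting} & Sec \ref{sec:sort}, \ref{sec:lower} & $O(n\log n)^\dagger$ &
$O(n\log n)^*$ \cite{Ahmad} & $O(n\log^2 n)$ & $n^{1+\Theta(1)}$\\
\textbf{Tree Contraction} & Sec \ref{sec:tree} & $O(n)$ & $O(n)^*$ & $O(n\log n)$ & open\\
\hline
\end{tabular}
\caption{\small Work bounds for $O(\log n)$ span. $*$: work and span hold with
high probability. $\dagger$: essentially known, see Section~\ref{sec:related}.
All other bounds are worst-case.}
\label{tab:summary}
\end{table}

Table~\ref{tab:summary} summarizes the results. To obtain parts 1 and 2, we write
each algorithm as a network of constant-time gates, and give three ways to
evaluate any such network. The lower bound in part 3 is the main technical
result. It applies to arbitrary adaptive algorithms, with concurrent reads and
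concurrent writes. Its proof uses an adversary that reveals the keys gradually,
and forces a single path of the computation to spend $\Omega(\log n)$ steps at
each of $\Omega(\log(\log n/\log D))$ different scales.

Some questions remain. We do not know whether optimal work and $O(\log n)$ span
are possible deterministically with racing reads and writes alone, nor whether
lists can be contracted race-free in $O(\log n)$ span. We also do not improve
the other entries of the main theorem of~\cite{BFGS}. Of those, ordered-set
operations and range minima are already deterministic, random permutation needs
randomness by definition, and deterministic linear-work semisorting remains open.

\subsection{Related Work}\label{sec:related}

For list contraction with $O(\log n)$ span, the best earlier deterministic bound
we know is $O(n\log n)$ work, obtained in~\cite{BFGS} by running Wyllie's
algorithm~\cite{Wyllie} asynchronously with \tas. We know of no earlier
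algorithm with this span that avoids \tas. Our algorithms use the deterministic
coin tossing of Cole and Vishkin~\cite{CV} and a standard schedule of
rakes~\cite{ADKP,KD}. Implementing dataflow by \tas\ goes back at least to work
on futures~\cite{BRM}.

Cole and Ramachandran~\cite{CR} gave a deterministic race-free sort with
$O(n\log n)$ work and $O(\log n\log\log n)$ span. Ahmad et al.~\cite{Ahmad}
reached $O(\log n)$ span without \tas, using randomness and concurrent writes.
For semisorting, Hutton and Melrod~\cite{HM} recently obtained linear work with
high probability and polylogarithmic depth.

The closest earlier lower bound is due to Goodrich, Jacob and
Sitchinava~\cite{GJS}. They showed that implementing the butterfly network in the
fork-join model without atomics takes $\Omega(\log n\log\log n)$ span. That bound
concerns a fixed circuit, whereas ours concerns the sorting problem itself. They
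also pointed out that with atomics the circuit can be run with span proportional
to its depth. The same observation applied to the AKS network~\cite{AKS} gives
the sorting bound in part 1, so we claim no novelty for that entry. Our adversary
is in the tradition of lower bounds for parallel comparison
problems~\cite{Valiant,AV}, and the union bound over hints in
Appendix~\ref{app:frozen} is in the style of Yao's bound for inverting functions
with advice~\cite{Yao}.

\section{Models and Simulations}\label{sec:models}

\paragraph{The models.}
We use the definitions of~\cite{BFGS}. A thread is a RAM with $O(1)$ registers of
$O(\log n)$ bits. It can fork, allocate memory, and perform \tas, which sets a
bit and returns its old value. An adversarial scheduler interleaves the
instructions of different threads, and it may see all coin flips made so far. In
the \emph{binary fork-join model} every fork has a matching join and these pairs
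are nested. An execution is then a series-parallel DAG, whose size is the work
and whose longest path is the span. A join can be implemented by \tas, so
fork-join algorithms run in the binary-forking model with the same bounds.
``Without \tas'' means the fork-join model with only reads and writes. A bound
holds \emph{with high probability} (\whp) if it fails with probability at most
$n^{-c}$ for any constant $c$, on which the hidden constant may depend.
Logarithms are base 2.

An algorithm without \tas\ is \emph{race-free} if, in every execution, every read
and every write of the same location are connected by a path in the DAG. We allow
unordered writes to one location, which only strengthens the lower bound.
Allocated blocks are fresh and their addresses are opaque, since otherwise the
allocator would be a channel between parallel threads. Parallel loops, prefix
sums and packing have race-free implementations with linear work and logarithmic
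span.

\paragraph{Networks.}
A \emph{gate} has $O(1)$ words of memory and at most two input \emph{slots}. A
gate without slots is a \emph{source}. A gate \emph{fires} when all its slots hold
messages. It then takes $O(1)$ steps that depend only on those messages and on
read-only data. It may write output cells of its own, and it sends $O(1)$-word
messages to at most two slots, whose addresses it computes. In a \emph{network},
each slot is sent at most one message, so the messages do not depend on timing.
The \emph{size} of a network is the number of gates that fire or receive a
message. Its \emph{depth} is the length of the longest chain of gates, each
sending to the next.

\begin{theorem}\label{thm:eval}
Consider a network of size $N$ and depth $d=O(\log N)$, whose sources are listed
in an array and whose gates are initially cleared. It can be evaluated with
$O(\log N)$ span
\begin{itemize}
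\item[(a)] deterministically with \tas, in $O(N)$ work;
\item[(b)] deterministically without \tas, in $O(N\log N)$ work;
\item[(c)] without \tas, in $O(N)$ work, where both bounds hold \whp\ in $N$.
\end{itemize}
\end{theorem}

\begin{proof}
A parallel loop starts one thread per source. A thread that fires a gate carries
the resulting message to its slot. It forks if there are two messages, and joins
before it ends. The evaluation is complete when the loop returns. The three
versions differ in how threads meet at a gate with two slots.

(a) A thread writes its message and performs \tas\ on a bit of the gate. The first
thread ends and the second fires the gate. Each gate costs $O(1)$. A path in the
execution passes through at most $d$ gates and then at most $d$ joins, besides
the $O(\log N)$ steps of the loop.

(b) A thread writes its message, raises a flag for its slot, and reads the flag
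of the other slot. It ends if that flag is down, and otherwise fires the gate. If
both slots are reached, then some thread sees both flags. Several threads may now
fire the same gate. They write identical values, so the only difficulty is to
keep them from multiplying.

We give each thread an identifier and replace the fork by Lamport's
splitter~\cite{Lamport,MA}. After firing a gate $g$ that has two messages to
send, thread $i$ runs the following code on two cells $X,Y$ of $g$.
\begin{quote}
$X\gets i$;\quad \textbf{if} $Y=1$, carry only the first message;\\
\textbf{else} $Y\gets 1$;\quad \textbf{if} $X\ne i$, carry only the second message;\\
\textbf{else} fork, and carry both. The new thread gets the identifier $(g,1)$.
\end{quote}
The thread started at a source $g$ has the identifier $(g,0)$.

Both messages are carried. The last thread to write $X$ either reads $Y=1$ or
forks, and the first thread to read $Y$ either carries the second message or
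forks. By induction on depth, every message of the network is delivered.

At most one thread forks at $g$. Suppose that distinct threads $i$ and $i'$ both
do, and that $i$ wrote $X$ first. Since $i$ read back its own identifier, $i'$
wrote $X$ after that read, and hence after $Y$ was set. So $i'$ read $Y=1$, a
contradiction. By induction on time, identifiers stay distinct, and there are at
most $2N$ threads. Each visits at most $d$ gates, so the work is $O(Nd)$. The span
is bounded as in (a).

(c) In (a), at most two threads use each \tas\ bit. Tromp and
Vit\'anyi~\cite[Theorems V.12 and V.13, Figure 5]{TV} give a finite-state
randomized implementation of such a bit from two read-write registers. From every
reachable state and under every adaptive scheduler, a call returns within 11
expected accesses. We use their implementation at each gate.

By Markov's inequality, the number $R$ of accesses still to be made at a gate
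exceeds 44 with probability at most $1/2$, from every state. So there are
constants $\theta>1$ and $C$ such that $\Phi(s)=\sup\mathbb E[\theta^R]\le C$
for every state $s$, where the supremum is over schedulers. For a set $A$ of
gates, let $T$ count the accesses made so far at gates of $A$. Then
$\theta^T\prod_{g\in A}\Phi(\text{state of }g)$ is a supermartingale, and
$\Phi\ge1$. Hence the final value of $T$ has $\mathbb E[\theta^T]\le C^{|A|}$, and
$T=O(|A|+\log N)$ \whp. We apply this to the set of all gates to bound the work,
and to each of the $O(N2^d)=N^{O(1)}$ chains to bound the span.
\end{proof}

\paragraph{Processes.}
We describe networks in terms of \emph{processes}. A process has a
constant-size record and takes $O(1)$ steps. In a step it may send a message to a
mailbox in a record whose address it knows, or wait for a message in one of its
own mailboxes. Each mailbox is used once. A wait is a gate whose two slots hold
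the message and the state of the process, and a send is a gate with two outputs.
The size of the network is proportional to the number of processes. If the
processes finish in time $T$ when run synchronously, the depth is $O(T)$.

Our processes are named $(v,r)$, where $v$ is one of $O(n)$ nodes and
$r=O(\log n)$ is a level. In versions (a) and (c) every gate fires once, so a
process can allocate and clear a new record before sending out its address. In
version (b) we keep the records in a table indexed by $(v,r)$, which is cleared in
advance with $O(n\log n)$ work.

\section{List Contraction}\label{sec:list}

We are given $n$ nodes that form doubly linked lists, each running from its head
on the left to its tail on the right. Each node has a value. For every node $v$
we want the sum $\Sigma(v)$ of the values from the head to $v$, under a
constant-time associative operation $+$. This contracts each list to its total,
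and it includes list ranking and finding the head of each node's list.

The algorithm proceeds in levels. On level $r$, each remaining node $v$ has a
process $(v,r)$, which knows the records of its neighbors on that level and a
weight $\omega_r(v)$. We maintain that
\[
\Sigma(v)=\Sigma(u)+\omega_r(v)\ \text{ if $v$ has left neighbor $u$,}\qquad
\Sigma(v)=\omega_r(v)\ \text{ if it has none.}
\]
Level 0 is the input. A process with no neighbors knows $\Sigma(v)$ at once. Every
process reports $\Sigma(v)$ to $(v,r-1)$ when it learns it, or writes it to the
output if $r=0$. The other processes act as follows, where
$\rho=\lceil2\log\log n\rceil$.

\paragraph{Contracting levels ($r<\rho$).}
\begin{enumerate}
\item Each node starts with its index as its color, and recolors itself twice by
deterministic coin tossing~\cite{CV}. To do so, it obtains the color of its right
neighbor, finds the lowest bit position $j$ in which the two colors differ, and
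takes the color $2j+b$, where $b$ is its own bit in that position. The tail uses
$j=0$. Finally, the head changes its color to $-1$.
\item Neighbors exchange colors. A node is a \emph{ruler} if its color is smaller
than those of its neighbors. The rulers form level $r+1$.
\item Each ruler $v$ creates the record of $(v,r+1)$, and sends its address to the
right together with an empty sum. A non-ruler adds its weight to the sum and
passes the message on. When an address $a$ and a sum $s$ reach a ruler $y$, it
takes $a$ as its new left neighbor, sets $\omega_{r+1}(y)=s+\omega_r(y)$, and
sends the address of its own new record to $a$. If the message would leave the
list, the tail tells $a$ that it has no right neighbor. The head keeps its weight.
\item A ruler waits for $\Sigma(v)$ from $(v,r+1)$. A non-ruler waits for the
answer of its left neighbor and adds its own weight. Each then sends its answer
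to the right, where rulers ignore it.
\end{enumerate}

\paragraph{Doubling levels ($r\ge\rho$).}
These levels run Wyllie's algorithm. Each node creates its next record and sends
the address, with its weight, to both neighbors. It forwards each address it
receives to the opposite neighbor, forwarding ``none'' on behalf of a missing
neighbor. Its neighbors on level $r+1$ are thus the nodes at distance two on level
$r$. It sets $\omega_{r+1}(v)=\omega_r(u)+\omega_r(v)$ if it has a left neighbor
$u$, and otherwise keeps its weight. It then waits for $\Sigma(v)$ from $(v,r+1)$.

\begin{theorem}\label{thm:list}
List contraction has a network of size $O(n)$ and depth $O(\log n)$. Hence it
satisfies the bounds (a), (b) and (c) of Theorem~\ref{thm:eval} with $N=O(n)$.
\end{theorem}

\begin{proof}
Both kinds of level preserve the invariant on the weights, so the answers are
correct. The position $j$ in Step 1 is read from a table of the lowest set bit of
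each integer below $2n$. One parallel loop that strips trailing zeros builds this
table in $O(n)$ work and $O(\log n)$ span. So each process takes $O(1)$ steps.

Recoloring keeps adjacent colors distinct, because two neighbors that choose the
same $j$ differ in bit $j$. After two recolorings there are $O(\log\log n)$
colors. A run of non-rulers contains no local minimum, so its colors rise and then
fall, and its length is $O(\log\log n)$. A message in Step 3 or 4 is forwarded
only within one such run. In a synchronous execution, each contracting level
therefore takes $O(\log\log n)$ time on the way up and again on the way down. Each
doubling level takes $O(1)$ time, and after $\lceil\log n\rceil$ of them no node
has a neighbor. The depth is $O((\log\log n)^2+\log n)=O(\log n)$.

No two rulers are adjacent, so a list of $m\ge2$ nodes has at most
$\lceil m/2\rceil\le2m/3$ rulers. Level $r\le\rho$ thus has at most $(2/3)^rn$
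processes, and each doubling level has at most $(2/3)^\rho n\le n/\log n$. The
total is $O(n)$.
\end{proof}

\section{Sorting}\label{sec:sort}

In this section we prove the upper bounds for sorting. All of them come from one
multiway merge, a simplified form of the algorithm in~\cite{CR}, used with
different base cases. Equal keys are ordered by their input positions.

\begin{theorem}\label{thm:sort}
We can sort $n$ keys deterministically with $O(\log n)$ span, in $O(n\log n)$ work
with \tas\ and in $O(n\log^2n)$ work without \tas. For $\log n\le D\le n$ there is
also a deterministic race-free sort with $O(nD)$ work and
$O(\log n\cdot\log(2+\log n/\log D))$ span.
\end{theorem}

\begin{lemma}\label{lem:split}
A merge of at most $q$ sorted lists of total length $m\ge2$ can be split into
independent merges, each of at most $q$ lists and at most $2q^2$ keys. The split
is race-free and takes $O(m\log m)$ work and $O(\log m)$ span.
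\end{lemma}

\begin{proof}
We discard empty lists, and take every $q$-th key of each list as a sample. We
locate each of the at most $m/q$ samples in every list by binary search, and add
the positions to get its rank. Writing the samples at their ranks in an array and
packing the array sorts them. We then cut all lists at every $q$-th sample in this
order. A part contains at most $q$ samples. A list that contributes $s$ of them
contributes fewer than $(s+1)q$ keys, so the part has at most $2q^2$ keys.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
Fix $2\le q_0\le n$. For $q$ of the form $q_0^{2^i}$, the procedure $\Merge(q)$
merges at most $q$ lists. It applies Lemma~\ref{lem:split} and handles the parts
in parallel. If $q=q_0$, a part is a base case. Otherwise we divide its lists into
at most $\sqrt q$ groups of at most $\sqrt q$ lists, merge the groups in parallel
by $\Merge(\sqrt q)$, and merge the results by another call of $\Merge(\sqrt q)$.
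To sort, we start from $n$ lists of length one and the least such $q\ge n$, so
$q\le n^2$.

Each key takes part in $O(\log n/\log q_0)$ splits and base cases. The span $T(q)$
of one part satisfies $T(q)\le2T(\sqrt q)+O(\log q)$. If a base case has span
$O(\log q_0)$, the total span is therefore
$O(\log n\cdot\log(2+\log n/\log q_0))$.

For the race-free bound, if $\log D\le\sqrt{\log n}$ we use the algorithm
of~\cite{CR}. Otherwise we set $q_0=\lceil\sqrt D\rceil$ and solve a base case by
locating every key in every list. The total work is $O(nq_0\log^2n)=O(nD)$.

For the other two bounds we set $q_0=\lceil n^\delta\rceil$ for a small constant
$\delta>0$, so each key takes part in $O(1)$ splits and base cases. We pad a base
case to a power of two $m$ and apply the AKS sorting network~\cite{AKS}, which has
$O(m\log m)$ comparators and depth $O(\log m)$. A comparator is a gate, so
Theorem~\ref{thm:eval}(a) and (b) give the stated bounds.

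It remains to build the wiring for each power of two $m\le4q_0^2$. The network can
be computed in space $O(\log m)$; see~\cite{Jerabek}, with the expanders
of~\cite{BKKK}. Logarithmic space can be simulated deterministically with
polynomial work and logarithmic span~\cite{BFGS}. Apart from joins, that
simulation uses \tas\ only for list contraction, for which we substitute version
(b) of Theorem~\ref{thm:list}. For small enough $\delta$ this takes $O(n)$ work.
\end{proof}

\section{A Lower Bound for Race-Free Sorting}\label{sec:lower}

We now show that the race-free bound of Theorem~\ref{thm:sort} is optimal. As
usual in the comparison model, keys can only be copied and compared.

\begin{theorem}\label{thm:lower}
Suppose that a deterministic race-free algorithm sorts every input of $n$ distinct
keys with work at most $W$ and span at most $S$. Let
$B=\lceil\max\{W/n,\log^2n\}\rceil$. Then
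\[
S=\Omega\!\left(\log n\cdot\log\left(2+\frac{\log n}{\log B}\right)\right).
\]
\end{theorem}

If $W=O(nD)$ and $D\ge\log n$, then $\log B=O(\log D)$. So
Theorems~\ref{thm:sort} and~\ref{thm:lower} give part 3 of the Main Theorem.

The idea is as follows. The adversary reveals the keys in $E$ phases, each adding
a random symbol of $\Theta(\log k)$ bits, where $E\log k=\Theta(\log n)$. The
algorithm forces a new phase by comparing keys that still look equal. To find
keys that agree in their last $t$ symbols, a thread typically needs
$k^{\Omega(t)}$ recent predecessors. Collecting so many by joins, and forking out
again, takes $\Omega(t\log k)$ steps. This must happen about once in every $t$
phases, for each of about $\log E$ values of $t$.

A few comparisons will be exceptions, and the adversary disposes of them by
freezing their keys. Other threads can observe which keys are frozen, so freezing
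passes information outside the DAG. The main difficulty is to show that this
information does not create many more exceptions.

\subsection{Preliminaries}

We identify the keys with their input positions $1,\dots,n$, and an input with a
linear order $\pi$ on them. Let $G(\pi)$ be the DAG of the \emph{serial}
execution, in which the left branch of every fork runs before the right one. Its
out-degree is at most two. We write $a\prec c$ if there is a path from $a$ to
$c\ne a$, and $\dn c=\{a:a\preceq c\}$. We write $d(a,c)$ for the length of a
longest such path, with $d(c,c)=0$. A \emph{prefix} is a set of instructions
closed under predecessors. An instruction outside a prefix $P$ is \emph{ready
after $P$} if all its predecessors lie in $P$.

The whole computation is a \emph{task}. The two branches between a fork and its
join are also tasks, and they are the children of the task that executes this fork
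and join. We may assume that no branch is empty. The \emph{own} instructions of a
task lie on a path, so a task has at most $S$ own instructions and at most $S$
children. An instruction is \emph{inside} a task $u$ if it belongs to $u$ or to a
descendant of $u$, and $|u|$ is the number of such instructions. Each instruction
is inside at most $S$ tasks, so
\begin{equation}\label{eq:sum}
\sum_u|u|\le SW.
\end{equation}
If an instruction outside $u$ precedes one instruction inside $u$, then it
precedes all of them, and we say that it \emph{precedes $u$}.

We name a task by listing, from the root down, the position of each enclosing fork
within its task and the branch taken. We name an instruction by its task and its
position. There are at most $(2S+1)^S$ task names, and the names alone determine
both $\prec$ and the serial order.

The next lemma is our only use of race-freedom.

\begin{lemma}\label{lem:local}
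Let $P$ be a prefix of $G(\pi)$, and let $\pi'$ agree with $\pi$ on all
comparisons in $P$. Then $P$ is a prefix of $G(\pi')$, and the same instructions,
with the same operands, are ready after $P$ in both executions.
\end{lemma}

\begin{proof}
In the serial execution a read returns the last earlier write to its location, or
the initial value if there is none. As there is no race, that write is a
predecessor of the read. So what an instruction does is determined by what its
predecessors did and by the outcomes of their comparisons. The lemma follows by
induction along $P$.
\end{proof}

Given $k\ge2$, we call an instruction $c$ \emph{regular} if
\[
|\dn c\setminus\dn a|\le k\cdot2^{d(a,c)}\qquad\text{for every }a\prec c .
\]
This property depends only on $\dn c$. It says that a path to $c$ cannot gain many
predecessors in few steps. In a series-parallel DAG, few instructions violate it.

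\begin{lemma}\label{lem:regular}
At most $2S^2W/k$ instructions of $G(\pi)$ are not regular.
\end{lemma}

\begin{proof}
Suppose that $a\prec c$ violates the inequality, and let $u$ be the innermost task
containing both. If $c$ is an own instruction of $u$, let $g=c$. Otherwise let $g$
be the fork of $u$ that creates the child containing $c$. Then
$a\preceq g\preceq c$, so $d(g,c)\le d(a,c)$. An instruction outside $u$ that
precedes $c$ also precedes $a$, so $\dn c\setminus\dn a$ lies inside $u$. Hence
$2^{d(g,c)}<|u|/k$. For fixed $u$ and $g$, at most $2|u|/k$ instructions $c$
satisfy this, because the out-degree is at most two. We sum over the at most $S$
choices of $g$, and then over $u$ using~\eqref{eq:sum}.
\end{proof}

\subsection{The Adversary}\label{sec:adv}

We may assume that $n$ is large and that $S\le\log^2n$, so $S\le B$. Let $J$ be
the largest integer with $144\cdot6^J\log B\le\log n$. If $J<2$, the theorem only
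claims $S=\Omega(\log n)$, which holds because $G(\pi)$ contains at least $n-1$
comparisons. So let $J\ge2$, and set
\[
E=2^J,\qquad k=\lfloor n^{1/(16E)}\rfloor,\qquad K=k^8,\qquad
\eps_j=B^{-3^{J-j+1}}\quad(0\le j\le J).
\]
The choice of $J$ gives $k\ge B^{9\cdot3^J}$, and so
\begin{equation}\label{eq:par}
E\le\log n,\qquad K^E\le\sqrt n,\qquad \eps_{j-1}=\eps_j^3,\qquad
\eps_j\le B^{-3},\qquad 1/k\le\eps_j^3 .
\end{equation}
For $1\le\ell\le E$, let $2^{\nu(\ell)}$ be the largest power of two dividing
$\ell$.

Each key $x$ has symbols $\sigma_1(x),\dots,\sigma_E(x)\in\{1,\dots,K\}$, which
we fix later. The adversary builds prefixes $P_0\subseteq P_1\subseteq\dots
\subseteq P_E$. The prefix $P_0$ consists of the first instruction $c_0$, which we
take to be a no-op. Initially all keys are \emph{live} and have empty labels.
Phase $\ell$ has three steps.
\begin{enumerate}
\item Append $\sigma_\ell(x)$ to the label of every live key $x$, and append $0$
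to the label of every frozen key. Let $\pi_\ell$ order the keys lexicographically
by label, and keys with equal labels by position. A comparison of two distinct
live keys with equal labels is a \emph{tie}.
\item A tie $c$ is \emph{blocked} if it is regular and, in case $\ell$ is even,
\begin{equation}\label{eq:block}
|\dn c\setminus P_{\ell-t}|>k^{2t},\qquad\text{where }t=2^{\nu(\ell)}.
\end{equation}
Starting from $P_{\ell-1}$, execute ready instructions of $G(\pi_\ell)$ that are
not blocked, until none remains. The resulting prefix is $P_\ell$.
\item \emph{Freeze} both keys of every tie executed in this phase. Let $F_\ell$ be
the set of keys so frozen.
\end{enumerate}

This process is consistent. Consider a comparison executed in phase $\ell$. If the
two labels differ, later symbols cannot change its outcome. If they are equal,
then either both end in $0$ or the comparison is a tie. In both cases the two keys
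are frozen by the end of the phase. They receive only zeros afterwards and remain
ordered by position. By Lemma~\ref{lem:local}, $P_\ell$ is therefore a prefix of
the execution on every later order, \emph{whatever symbols are appended to live
keys and whichever keys are frozen later}.

\begin{lemma}\label{lem:frozen}
The symbols can be chosen so that $|F_\ell|\le20\,\eps_{\nu(\ell)}\,n$ for every
$\ell$.
\end{lemma}

We prove this lemma in Appendix~\ref{app:frozen}. The reason for using
$t=2^{\nu(\ell)}$ in~\eqref{eq:block} is that every phase strictly between
$\ell-t$ and $\ell$ has a smaller value of $\nu$. The keys frozen in those phases
are then too few to help much in phase $\ell$. Although there are $E$ phases, the
bound on the number of frozen keys deteriorates only $\log E$ times.

\subsection{Finding a Long Path}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose the symbols by Lemma~\ref{lem:frozen}. At most $20En/B^3\le n/2$ keys are
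ever frozen. The others have at most $K^E\le\sqrt n$ different labels, so two of
them share a label.

Suppose that $P_E$ is a complete execution. Append one more symbol to each label,
$0$ for frozen keys and $1$ for live keys. In the resulting order, the live keys
with a given label are consecutive. So two live keys with the same label are
adjacent. They have not been compared, or they would be frozen. Exchanging them
changes no comparison, and the algorithm is wrong on one of the two inputs.

Hence some instruction $c_E$ is ready after $P_E$, and it is blocked in phase $E$.
We now work backwards. Let $\ell\ge2$, and suppose that $c_\ell$ is ready after
$P_\ell$. Since $c_\ell\notin P_{\ell-1}$, some $c_{\ell-1}\preceq c_\ell$ is
ready after $P_{\ell-1}$. By Lemma~\ref{lem:local} it was ready when phase
$\ell-1$ ended, so it was blocked in that phase. This gives a chain
$c_0\preceq c_1\preceq\dots\preceq c_E$ in $G(\pi_E)$, where each $c_\ell$ with
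$\ell\ge1$ is blocked in phase $\ell$ and is therefore regular. Let
$d_i=d(c_{i-1},c_i)$. Then $S\ge\sum_id_i$.

Fix $t\in\{2,4,\dots,E/2\}$ and an odd multiple $\ell\le E$ of $t$. All proper
predecessors of $c_{\ell-t}$ lie in $P_{\ell-t}$, so~\eqref{eq:block} gives
$|\dn c_\ell\setminus\dn c_{\ell-t}|\ge k^{2t}$. Thus some $i\in(\ell-t,\ell]$ has
$|\dn c_i\setminus\dn c_{i-1}|\ge k^{2t}/t$. Since $c_i$ is regular,
\[
2^{d_i}\ge\frac{k^{2t}}{tk}\ge k^t .
\]
The intervals $(\ell-t,\ell]$ are disjoint, so at least $E/(2t)$ indices $i$ have
$d_i\ge t\log k$.

The values of $t$ are powers of two. For each $i$, the numbers $t\log k$ that do
not exceed $d_i$ therefore sum to at most $2d_i$. It follows that
\[
S\ \ge\ \sum_id_i\ \ge\ \sum_t\frac{t\log k}{2}\cdot\frac{E}{2t}
\ =\ \frac{(J-1)E\log k}{4}\ \ge\ \frac{(J-1)\log n}{128}.
\]
As $J\ge2$ and $J=\lfloor\log_6(\log n/(144\log B))\rfloor$, the theorem follows.
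\end{proof}

The hypothesis of race-freedom cannot be dropped. Theorem~\ref{thm:sort} attains
$O(\log n)$ span and $O(n\log^2n)$ work with reads and writes alone, while a
race-free algorithm with that work needs $\Omega(\log n\log\log n)$ span.

\section{Tree Contraction}\label{sec:tree}

As in~\cite{BFGS}, the input is a rooted tree with $n$ leaves in which every
internal node has two children. A \emph{rake} removes a leaf and its parent, and
puts the sibling of the leaf in the parent's place. It updates $O(1)$ words of
data, as needed for instance to evaluate an expression. The problem is to reduce
the tree to constant size by rakes.

We first number the leaves from left to right, leaving out the leftmost and the
rightmost, by applying Theorem~\ref{thm:list} to the Euler tour. We then follow
the schedule of~\cite{ADKP,KD}. Round $j=0,\dots,\lfloor\log n\rfloor$ rakes the
leaves whose numbers are odd multiples of $2^j$. Its first step rakes those that
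are left children, and its second step rakes those that are right children.

Two leaves due in the same round are never consecutive, because an even multiple
of $2^j$ lies between them. In particular they are not siblings, so a due leaf
stays on the same side of its parent until it is raked. Two parents removed in the
same step are not adjacent, since their raked leaves are on the same side and
would be consecutive. The root is never removed, because a leaf child of the root
is leftmost or rightmost.

\begin{theorem}\label{thm:tree}
Tree contraction satisfies the bounds (a), (b) and (c) of Theorem~\ref{thm:eval}
with $N=O(n)$.
\end{theorem}

\begin{proof}
Each node has one process for each step during which it is in the tree. In a step,
every leaf first tells its parent whether it is being raked, and if so sends its
data. Every surviving node then creates its next record and sends the address to
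its at most three neighbors. A removed parent instead forwards the address from
its remaining child to its own parent, and conversely. It includes the data of the
rake and the side that the child now takes. Both recipients survive the step, by
the observations above.

Each step has depth $O(1)$, and at most $n/2^j+2$ leaves remain at the start of
round $j$. So this network has size $O(n)$ and depth $O(\log n)$. We evaluate it
after the network that numbers the leaves. If an application needs to expand the
tree again, the same processes pass the answers back in reverse order, within the
same bounds.
\end{proof}

Theorems~\ref{thm:list}, \ref{thm:sort} and~\ref{thm:tree} give parts 1 and 2 of
the Main Theorem.

\begin{thebibliography}{99}\small
\bibitem{ADKP} K. Abrahamson, N. Dadoun, D. G. Kirkpatrick, and T. Przytycka.
A simple parallel tree contraction algorithm. \emph{J. Algorithms}, 10(2), 1989.
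\bibitem{Ahmad} Z. Ahmad, R. Chowdhury, R. Das, P. Ganapathi, A. Gregory, and
M. M. Javanmard. Low-depth parallel algorithms for the binary-forking model
without atomics. arXiv:2008.13292, 2020.
\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi. Sorting in $c\log n$
parallel steps. \emph{Combinatorica}, 3:1--19, 1983.
\bibitem{AV} Y. Azar and U. Vishkin. Tight comparison bounds on the complexity of
parallel sorting. \emph{SIAM J. Comput.}, 16(3), 1987.
\bibitem{BFGS} G. E. Blelloch, J. T. Fineman, Y. Gu, and Y. Sun. Optimal
(randomized) parallel algorithms in the binary-forking model. arXiv:1903.04650.
Conference version in \emph{SPAA}, 2020.
\bibitem{BRM} G. E. Blelloch and M. Reid-Miller. Pipelining with futures.
\emph{Theory of Computing Systems}, 32(3), 1999.
\bibitem{BKKK} S. Buss, V. Kabanets, A. Kolokolova, and M. Kouck\'y. Expander
construction in VNC$^1$. \emph{Annals of Pure and Applied Logic}, 171, 2020.
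\bibitem{CR} R. Cole and V. Ramachandran. Resource oblivious sorting on
multicores. \emph{ACM Trans. Parallel Computing}, 3(4), 2017.
\bibitem{CV} R. Cole and U. Vishkin. Deterministic coin tossing with applications
to optimal parallel list ranking. \emph{Information and Control}, 70(1), 1986.
\bibitem{GJS} M. T. Goodrich, R. Jacob, and N. Sitchinava. Atomic power in forks:
A super-logarithmic lower bound for implementing butterfly networks in the
nonatomic binary fork-join model. In \emph{SODA}, 2021.
\bibitem{HM} C. Hutton and A. Melrod. High probability work efficient parallel
algorithms. arXiv:2603.00898, 2026.
\bibitem{Jerabek} E. Je\v{r}\'abek. A sorting network in bounded arithmetic; and
On theories of bounded arithmetic for NC$^1$. Both in \emph{Annals of Pure and
Applied Logic}, 162(4), 2011.
\bibitem{KD} S. R. Kosaraju and A. L. Delcher. Optimal parallel evaluation of
tree-structured computations by raking. In \emph{AWOC}, 1988.
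\bibitem{Lamport} L. Lamport. A fast mutual exclusion algorithm. \emph{ACM Trans.
Computer Systems}, 5(1), 1987.
\bibitem{MA} M. Moir and J. H. Anderson. Wait-free algorithms for fast,
long-lived renaming. \emph{Science of Computer Programming}, 25(1), 1995.
\bibitem{TV} J. Tromp and P. Vit\'anyi. Randomized two-process wait-free
test-and-set. \emph{Distributed Computing}, 15(3), 2002. arXiv:cs/0106056.
\bibitem{Valiant} L. G. Valiant. Parallelism in comparison problems. \emph{SIAM
J. Comput.}, 4(3), 1975.
\bibitem{Wyllie} J. C. Wyllie. The complexity of parallel computations. Technical
Report TR-79-387, Cornell University, 1979.
\bibitem{Yao} A. C.-C. Yao. Coherent functions and program checkers. In
\emph{STOC}, 1990.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:frozen}}\label{app:frozen}

We choose all symbols independently and uniformly at random. For each even phase
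we define two unlikely events. We then show that the lemma holds if none of these
events occurs. The numerical estimates use~\eqref{eq:par}, the bounds $W\le Bn$
and $S\le B$, and the fact that $B\ge\log^2n$ is large.

\subsection{Probes and Two Unlikely Events}

Fix an even phase $\ell$, and write
\begin{gather*}
t=2^{\nu(\ell)},\qquad \eps=\eps_{\nu(\ell)},\qquad P=P_{\ell-t},\qquad
Z=(F_{\ell-t+1},\dots,F_{\ell-1}),\\
M=k^{2t},\qquad L=k^{3t},\qquad N=B^3n/L,\qquad H=B/\eps,\qquad m=\eps n/H .
\end{gather*}
The \emph{window} of a key $x$ is
$\tau(x)=(\sigma_{\ell-t+1}(x),\dots,\sigma_{\ell-1}(x))$. It is defined for frozen
keys too, and it is uniform over $K^{t-1}\ge k^{4t}$ values.

For a task name $u$, the procedure $\Probe(u)$ starts from the prefix $P$. It
executes, in serial order, the remaining instructions of $G(\pi_\ell)$ whose names
precede $u$ or lie inside $u$, and it stops after at most $2L$ instructions. This
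makes sense even if no task has the name $u$. To carry out a comparison, the probe
\emph{looks up} the two keys in turn and learns their values of $\tau$ and
$\sigma_\ell$. Once $\sigma_1,\dots,\sigma_{\ell-t}$ and $Z$ are given, these
values decide the comparison. By Lemma~\ref{lem:local}, the probe is then a
decision tree: each lookup is determined by the results of its earlier lookups.

The first event concerns the newest symbol. A lookup of $x$ by $\Probe(u)$ is an
\emph{accident} if all of the following hold:
\begin{itemize}
\item it is this probe's first lookup of $x$, and it is made by an instruction
inside $u$;
\item the probe has previously looked up at most $H$ keys with window $\tau(x)$;
\item one of those keys has the same value of $\sigma_\ell$ as $x$.
\end{itemize}

\begin{lemma}\label{lem:acc}
The probability that there are more than $\eps n$ accidents, in total over all
task names, is at most $2/k^7$.
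\end{lemma}

\begin{proof}
Condition on $\sigma_1,\dots,\sigma_{\ell-1}$. This fixes $P$, $Z$ and $\tau$.
Given the history of one probe, the value of $\sigma_\ell$ on a key that it has not
looked up is uniform. So a lookup that meets the first two conditions is an
accident with probability at most $H/K$. The probe of $u$ makes at most $2|u|$
lookups inside $u$, where $|u|=0$ if $u$ does not occur. By~\eqref{eq:sum}, the
expected number of accidents is at most $2SWH/K\le2B^3n/(\eps k^8)$. Markov's
inequality bounds the probability by $2B^3/(\eps^2k^8)\le2/k^7$.
\end{proof}

The second event concerns the windows. The sets in $Z$ depend on the windows, so
we take a union bound over their possible values. A \emph{hint} consists of a
sequence $Z'$ of $t-1$ sets of keys, of total size at most $20E\eps^3n$, and a list
$U$ of at most $N$ task names. To \emph{run} a hint, we form the labels of phase
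$\ell$ with $Z'$ in place of $Z$. We then run the probes in $U$ one after another
on the resulting order, each starting from $P$. This is well defined because $P$
is a prefix of the execution on that order (Section~\ref{sec:adv}). A
\emph{repeat} is a lookup of a key that has not been looked up earlier in the whole
run, and whose window equals that of a key already looked up by the current probe.

\begin{lemma}\label{lem:rep}
The probability that some hint has at least $m$ repeats is at most
$2^{-\sqrt n/2}$.
\end{lemma}

\begin{proof}
Condition on $\sigma_1,\dots,\sigma_{\ell-t}$ and on $\sigma_\ell$, and fix a hint.
Its run is a single decision tree over the independent windows. A probe looks up at
most $4L$ keys. So, given the history, the first lookup of a key in the run is a
repeat with probability at most $4L/k^{4t}\le1/k$. There are at most $n$ such
lookups, so the number of repeats is dominated by a binomial variable with
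parameters $n$ and $1/k$. Since $m=\eps^2n/B$, it reaches $m$ with probability at
most
\[
\left(\frac{en}{km}\right)^m=\left(\frac{eB}{k\eps^2}\right)^m\le(eB\eps)^m
\le2^{-m}.
\]
A sequence $Z'$ is a set of pairs of a key and a phase. The number of choices for
it is at most
\[
(nE+1)^{20E\eps^3n}\le2^{40B\eps^3n}\le2^{m/4}.
\]
The number of choices for $U$ is at most
$((2S+1)^S+1)^N\le2^{B^2N}\le2^{m/4}$. The union bound gives $2^{-m/2}$, and
$m\ge\eps^3n\ge n/k\ge\sqrt n$.
\end{proof}

Since $E(2/k^7+2^{-\sqrt n/2})<1$, we can fix the symbols so that neither event
occurs in any even phase.

\subsection{Counting the Frozen Keys}

We prove $|F_\ell|\le20\eps n$ by induction on $\ell$, where
$\eps=\eps_{\nu(\ell)}$. By Lemma~\ref{lem:regular}, the comparisons of
$G(\pi_\ell)$ that are not regular involve at most $4B^3n/k\le\eps n$ keys. If
$\ell$ is odd, every tie executed in phase $\ell$ is of this kind, and we are done.

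Let $\ell$ be even, and use the notation above. Every phase $i$ with
$\ell-t<i<\ell$ has $\nu(i)<\nu(\ell)$. By induction and~\eqref{eq:par},
$|F_i|\le20\eps^3n$. So the true sequence $Z$ is allowed in a hint.

Call an instruction $c\notin P$ of $G(\pi_\ell)$ \emph{shallow} if
$|\dn c\setminus P|\le M$. Every regular tie executed in phase $\ell$ is shallow,
since it was not blocked. It remains to count the keys in shallow ties.

Call a task $u$ \emph{large} if $|u|>L$. The root is large, since
$L\le n^{3/16}$. By~\eqref{eq:sum} there are at most $SW/L$ large tasks. Together
they have at most $S^2W/L\le N$ own instructions and at most $N$ children. A
\emph{piece} is a child of a large task that is not itself large and that contains
a shallow instruction. There are at most $N$ pieces, and they are disjoint. Every
shallow instruction is either inside a piece or an own instruction of a large task.

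At most $M$ instructions outside $P$ precede a given piece $u$, because all of them
precede its shallow instruction. So $\Probe(u)$ executes all of these, and then
every instruction inside $u$ that is not in $P$. We have
$MN\le B^3n/k\le\eps n/4$. The probes of all pieces therefore make at most
\[
2(W+MN)\le4Bn
\]
lookups in total. Call a key \emph{heavy} if more than $H$ of these probes look it
up, and \emph{light} otherwise. For each piece $u$, partition the keys looked up by
$\Probe(u)$ into \emph{groups} according to their windows.

For each key $y$ that occurs in a shallow tie, fix one such tie $c$, and let $z$ be
its other key. Both keys are live and their labels agree, so $\tau(y)=\tau(z)$ and
$\sigma_\ell(y)=\sigma_\ell(z)$. If $c$ is inside a piece $u$, let $\Gamma$ be the
group of $u$ that contains $y$ and $z$. We assign $y$ to the first of the following
cases that applies.

\begin{enumerate}
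\item \emph{The tie $c$ is an own instruction of a large task, or $y$ occurs in a
comparison outside $P$ that precedes some piece.} There are at most
$2N+2MN\le\eps n$ such keys. In all later cases, $u$ and $\Gamma$ are defined.

\item \emph{The key $y$ is heavy.} There are at most $4Bn/H=4\eps n$ such keys.

\item \emph{The key $y$ is the only light key in $\Gamma$, and $|\Gamma|>H$.}
Different keys $y$ give different pairs $(u,\Gamma)$, and the sizes of all groups
sum to at most $4Bn$. So there are at most $4\eps n$ such keys.

\item \emph{The key $y$ is the only light key in $\Gamma$, and $|\Gamma|\le H$.}
Since Case 1 does not apply, $\Probe(u)$ first looks up $y$ inside $u$. The later
of its first lookups of $y$ and $z$ is therefore also inside $u$, and it is an
accident on a key of $\Gamma$. Different keys $y$ again give different pairs
$(u,\Gamma)$, and hence different accidents. So there are at most $\eps n$ such
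keys.

\item \emph{The key $y$ is light, and $\Gamma$ contains another light key.} Suppose
that there are $h$ such keys. Call a pair $(u,x)$ \emph{late} if $u$ is a piece,
$x$ is light, and $\Probe(u)$ first looks up $x$ after looking up another key with
the same window. A group with $r\ge2$ light keys gives at least $r-1\ge r/2$ late
pairs, so there are at least $h/2$ late pairs.

Select each piece independently with probability $1/H$. For a late pair $(u,x)$,
the probability that $u$ is selected, and that no other selected piece has a probe
that looks up $x$, is at least $\frac1H(1-\frac1H)^{H-1}\ge\frac1{3H}$. So for some
list $U$ of pieces this happens for at least $h/(6H)$ late pairs. Each of these
pairs gives a different repeat in the run of the hint $(Z,U)$. That run has fewer
than $m$ repeats, so $h<6Hm=6\eps n$.
\end{enumerate}

Adding the keys in ties that are not regular, we get
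\[
|F_\ell|\le(1+1+4+4+1+6)\,\eps n\le20\eps n .
\]
This completes the induction and proves Lemma~\ref{lem:frozen}. \qed

\end{document}
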